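\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\scri}{\mathscr{I}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}\,}
\begin{document}
\title{How much information is lost to trans-Planckian modes in black hole evaporation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been argued that a trans-Planckian problem entails an information loss problem, even without an event horizon, because an effective theory discards the modes above its cutoff. We compute this loss, with a rigorous error bound, for a massless fermion propagating by geometric optics on a horizonless evaporating background. The loss is fixed by the rates at which the redshift is built up and later undone. It is comparable to the entropy of the Hawking radiation if and only if a finite fraction of the e-folds is undone at a Planckian rate or faster, which energy conservation forbids. For a slow return, low energy states evolve isometrically into low energy states, up to errors smaller than any inverse power of the black hole mass, although almost all the Hawking quanta have a trans-Planckian origin.
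\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Half a century after black hole evaporation was predicted~\cite{Hawking75}, two features of the prediction remain under discussion. The late quanta descend from modes of enormous frequency~\cite{Jacobson}, and a pure initial state seems to end up mixed~\cite{Hawking76}. The second problem has been sharpened~\cite{Mathur}, and then attacked with gravitational entropy formulas~\cite{islands}, by methods that make little reference to the first.

Liberati, Sindoni and Sonego~\cite{LSS} proposed that the two problems have a single origin. An effective description traces over the degrees of freedom beyond the Planck scale, while the Hawking process couples these to low energy modes. They concluded that a trans-Planckian problem should be expected to spoil the unitarity of the evolution between low energy states on $\scri^-$ and on $\scri^+$, even for regular black holes and other objects without an event horizon. They left one way out, as a conjecture: the high energy degrees of freedom might act as a catalyst, taking part in the process without retaining information. Their argument is qualitative. It does not give the size of the loss, nor a criterion for catalysis.

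Much is known about horizonless models. The entropy radiated up to a given retarded time is proportional to the logarithm of the redshift~\cite{HLW}. The partners of the Hawking quanta have been located~\cite{HSU,Agullo,Lin}. Wald~\cite{Wald19} found that they emerge with huge frequencies if the redshift is undone abruptly (see~\cite{Osawa} for the ensuing debate on the energy cost). Carlitz and Willey~\cite{CW} found that a slow release costs little energy but much time, a trade-off recently made precise by Bianchi {\em et al.}~\cite{Bianchi}. These works anticipate the two extreme regimes that we shall meet. However, they cut $\scri^+$ at a given time, or follow individual modes. The claim of~\cite{LSS} concerns a cut in {\em frequency}, of the kind studied for interacting vacua in~\cite{BMV}. To our knowledge the entropy across such a cut has not been obtained for an evaporating black hole.

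Our purpose is to obtain it. Suppose that $N$ e-folds of redshift, labelled by $x$, are built up at a rate $k_-(x)$ and later undone at a rate $k_+(x)$. We shall prove that discarding the frequencies above $\Lambda$ leaves the final state with the entropy
\begin{equation}
S_\Lambda\simeq\int_0^N\dd x\,\left|\Phi\!\left(\frac{\Lambda}{k_-(x)}\right)-\Phi\!\left(\frac{\Lambda}{k_+(x)}\right)\right| ,
\end{equation}
where $\Phi$ is an explicit function that rises from $0$ to $1/12$. For Hawking evaporation followed by a steady return, the error is $O(N^{3/4}\ln^{7/4}N)$. This replaces the expectation of~\cite{LSS} by a necessary and sufficient condition, and yields optimal bounds on the loss in terms of the available time and energy.

In the next section we formulate the two problems and list our approximations. Section~\ref{sec:scenario} describes the backgrounds and states the result, which is derived in section~\ref{sec:pairs}. In section~\ref{sec:link} we determine when the problems are linked, and show that the catalytic scenario is realized. Section~\ref{sec:final} discusses the scope of the conclusions. We use Planck units.

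\section{Hawking radiation with a cutoff}
\label{sec:setup}

Consider a spherically symmetric, asymptotically flat spacetime in which every radial light ray from $\scri^-$ reaches $\scri^+$. The ray that arrives at retarded time $u$ left at advanced time $v=p(u)$. We take $p$ smooth, with $\dot p>0$ everywhere and $\dot p=1$ outside a bounded interval.

Our field is one channel of a massless fermion, that is, a complex chiral fermion on each of $\scri^\pm$. Its modes form the space $\mathcal H=L^2(\mathbb R)$, and propagate by the unitary map $(Uf)(u)=\dot p(u)^{1/2}f(p(u))$. Let $D=-\ii\,\dd/\dd u$. The out-vacuum fills the range of the projector $P_0=\mathbf 1(D>0)$, and the evolved in-vacuum fills that of $P=UP_0U^\dagger$. The difference $\Delta=P-P_0$ has the smooth kernel
\begin{equation}
\Delta(u,u')=\frac{\ii}{2\pi}\left[\frac{\sqrt{\dot p(u)\,\dot p(u')}}{p(u)-p(u')}-\frac{1}{u-u'}\right].
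\label{Delta}
\end{equation}
We write $\|X\|_q$ for the $\ell^q$ norm of the singular values of $X$. We shall see that $\|\Delta\|_2<\infty$. By the Shale--Stinespring criterion~\cite{SS}, this implies that $U$ is implemented by a unitary operator $\mathcal U$ on Fock space. Any loss of information is then due to the cutoff alone.

\subsection{Trans-Planckian frequencies}

Choose a reference ray and put it at $u=v=0$. In applications it is the would-be horizon, where $\dot p$ is smallest. Given a length $a$, label the other rays by $\sigma=\pm$ and $x\in\mathbb R$ through $v=\sigma a\,\ee^{-x}$, and call $u_\sigma(x)$ their arrival times. Define the rates
\begin{equation}
k_\sigma(x)=\left|\frac{\dd x}{\dd u}\right|=\frac{\dot p}{|p|}\;,\qquad\text{so that}\qquad \dot p=a\,k_\sigma(x)\,\ee^{-x}.
\label{k}
\end{equation}
A constant $k_-$ gives Hawking's exponential relation between $u$ and $v$, with surface gravity $k_-$. A quantum of frequency $\nu k_-$ arriving at $u_-(x)$ had frequency $\nu\,\ee^x/a$ on $\scri^-$. Since typically $\nu\sim1$, a trans-Planckian problem arises as soon as the emission lasts for more than about $\ln(\Lambda a)$ e-folds, where $\Lambda$ is the cutoff.

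\subsection{Information loss}

The low energy modes are the range of $Q=\mathbf 1(|D|\le\Lambda)$. As $Q$ commutes with $P_0$, Fock space is the product of a low energy and a high energy factor, and the vacuum is a product state. We start from the in-vacuum, evolve with $\mathcal U$, and trace over the high energy factor on $\scri^+$. The von Neumann entropy $S_\Lambda$ of the result measures the failure of a pure low energy state to remain pure.

The reduced state is quasi-free, so $S_\Lambda=\tr h(QPQ)$, with $h(\lambda)=-\lambda\ln\lambda-(1-\lambda)\ln(1-\lambda)$~\cite{Peschel}. With $X=(1-Q)PQ$ one has $QPQ-(QPQ)^2=X^\dagger X$ and $[Q,\Delta]=[Q,P]=X^\dagger-X$. The singular values $\mu_i\le1/2$ of $[Q,\Delta]$ are therefore those of $X$, each taken twice, and
\begin{equation}
S_\Lambda=\frac12\sum_i g(\mu_i)\;,\qquad g(\mu)=h(\lambda)\quad\text{for}\quad\lambda(1-\lambda)=\mu^2 .
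\label{Sg}
\end{equation}
Taking the root $\lambda\in[\mu^2,1/2]$, we find
\begin{equation}
0\le g'(\mu)=\frac{2\mu}{1-2\lambda}\,\ln\frac{1-\lambda}{\lambda}\le \text{const}\cdot\mu\ln(\ee/\mu)\;.
\label{gprime}
\end{equation}

\subsection{The approximations}

We use geometric optics on a given background, and neglect back-scattering and interactions. This is the framework in which the two problems are formulated in~\cite{LSS}, except that a scalar field is used there. We model the coarse-graining by a cut in frequency at null infinity, where the rest frame of the black hole makes it unambiguous. No further approximation is made.

\section{A scenario where the redshift is undone}
\label{sec:scenario}

Fix $N\ge2$ and divide the $u$ axis into the two outer half-lines $O_\pm$, where $x<0$, the window $W$, where $0\le x\le N$ on either side, and the remaining interval $I$ around $u=0$. We assume that, for some $K\ge1$,
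\begin{equation}
\dot p=1\ \text{ on }O_\pm\;,\qquad |\partial_x\ln k_\sigma|\le K\ \text{ for all }x\;,\qquad |\ddot p/\dot p|\le K/|I|\ \text{ on }I\;.
\label{hyp}
\end{equation}
Since $\partial_x\ln k_\sigma=1-p\ddot p/\dot p^2$, every $p$ of section~\ref{sec:setup} satisfies these conditions for suitable $a$ and $K$. From now on $C$ denotes constants that depend only on $K$, unless otherwise stated. We also set
\begin{equation}
V=\sum_\sigma\int_0^N\dd x\,|\partial_x\ln k_\sigma|\;,\qquad \tau_\sigma=\int_0^N\frac{\dd x}{k_\sigma}\;,\qquad T=\tau_-+|I|+\tau_+\;.
\end{equation}
Thus $\tau_-$ is the duration of the emission, $\tau_+$ that of the return, and $T$ the total. The quantity $V\le2KN$ is the integral of $|\dot k|/k^2$, an adiabatic parameter of the type used in~\cite{BLSV}. On $I$, $\dot p$ varies at most by a factor $\ee^K$, whence $|I|\le2\ee^K/k_\sigma(N)$. Together with $k_\sigma(0)=1/a$ and~\eqref{hyp}, this gives
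\begin{equation}
|I|\le C\tau_\sigma\;,\qquad a/C\le T\le CNa\,\ee^{V}.
\label{geom}
\end{equation}

The map $\psi\mapsto k_\sigma^{-1/2}\psi(u_\sigma(x))$ identifies $\mathcal H$ with $L^2(\mathbb R,\dd x)\otimes\mathbb C^2$. Under it the first term of~\eqref{Delta} becomes $(\ii/2\pi)\sqrt{|vv'|}/(v-v')$, which depends on $x$ and $x'$ only through $s=x-x'$. Removing its pole leaves the matrix kernel
\begin{equation}
F_{\sigma\sigma}(s)=-\frac{\ii\sigma}{2\pi}\left[\frac1{2\sinh(s/2)}-\frac1s\right],\qquad F_{\sigma,-\sigma}(s)=\frac{\ii\sigma}{4\pi\cosh(s/2)}\;,
\end{equation}
whose Fourier transform $\hat F(\nu)=\int\dd s\,\ee^{-\ii\nu s}F(s)$ is the Hermitian matrix
\begin{equation}
\hat F_{\sigma\sigma}(\nu)=\frac{\sigma\,\mathrm{sgn}\,\nu}{1+\ee^{2\pi|\nu|}}\;,\qquad \hat F_{\sigma,-\sigma}(\nu)=\frac{\ii\sigma}{2\cosh\pi\nu}\;.
\label{Fhat}
\end{equation}
This is the familiar pairing of a Hawking mode with its mirror image across the horizon~\cite{WaldUnruh}. The entanglement entropy of a pair, and its integral over the spectrum, are
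\begin{equation}
\eta(\nu)=g\!\left(\frac1{2\cosh\pi\nu}\right)=h\!\left(\frac1{1+\ee^{2\pi\nu}}\right),\qquad \Phi(y)=\frac1\pi\int_0^y\dd\nu\,\eta(\nu)\;.
\end{equation}
The function $\Phi$ is strictly increasing and concave, with $\Phi(\infty)=1/12$.

The two members of a pair reach $\scri^+$ with frequencies near $|\nu|k_-$ and $|\nu|k_+$. One may guess that the pair contributes to $S_\Lambda$ when the cutoff falls between the two. Our main result is that this accounts for the entropy, up to a controlled error. {\em Under the conditions~\eqref{hyp}, for every $\Lambda>0$,}
\begin{equation}
\left|\,S_\Lambda-\int_0^N\dd x\,\big|\Phi(\Lambda/k_-)-\Phi(\Lambda/k_+)\big|\,\right|\le C\,N^{3/4}\,(1+V)^{1/4}\,\ln^{3/2}(N+\Lambda T)\;.
\label{main}
\end{equation}
No relation between the rates and the cutoff is assumed.

\section{Hawking pairs across the cutoff}
\label{sec:pairs}

We shall approximate $Q\Delta$ by an operator that is diagonal in a wavepacket basis, and then show that the entropy is stable under the approximation.\footnote{Equation~\eqref{main} is an asymptotic formula of Szeg\H o type. For spatial cuts of free Fermi gases, such formulas and the use of Schatten norms to control the entropy are well developed; see, {\em e.g.},~\cite{Szego}.} Set $\Gamma=\sqrt{N(1+V)}$. Divide $[0,N]$ into equal blocks $Z_j$, with midpoints $x_j$ and a length $\ell\ge2$ that is within a factor $C$ of $\sqrt{N/(1+V)}$. This is possible because $V\le2KN$. Then
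\begin{equation}
N/\ell+\ell\,(1+V)+\ln N\le C\,\Gamma\;,\qquad \Gamma\le CN\;.
\label{ell}
\end{equation}

\subsection{Freezing the rates}

For an integral operator $X$ and a ray $z=(\sigma',x')$, define the column $X_z=k_{\sigma'}(x')^{-1/2}X(\,\cdot\,,u_{\sigma'}(x'))\in\mathcal H$. If $\chi$ is the indicator function of $W$, then $\|X\chi\|_2^2=\sum_{\sigma'}\int_0^N\dd x'\,\|X_z\|^2$.

At fixed $x'$, a function $f(s)$ can be carried to the $u$ axis either exactly or with the rate frozen:
\begin{equation}
(J_\sigma f)(u_\sigma(x))=\sqrt{k_\sigma(x)}\,f(x-x')\;,\qquad (L_\sigma f)(u)=\sqrt{k_\sigma(x')}\,f(t)\;,\qquad t=-\sigma k_\sigma(x')\,[u-u_\sigma(x')]\;,
\end{equation}
with $J_\sigma f=0$ on the opposite side. Both maps are isometries of $L^2(\mathbb R)$ into $\mathcal H$. The second obeys
\begin{equation}
QL_\sigma f=L_\sigma f^{b}\;,\qquad b=\Lambda/k_\sigma(x')\;,
\label{QL}
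\end{equation}
where $f^b$ is $f$ with the Fourier components $|\nu|>b$ removed. Writing the first term of~\eqref{Delta} with $J$ and the second with $L$, we obtain the exact identity
\begin{equation}
\Delta_z=\sum_\sigma J_\sigma F_{\sigma\sigma'}-\frac{\ii\sigma'}{2\pi}\,(J_{\sigma'}-L_{\sigma'})\,\frac1s\;.
\label{column}
\end{equation}

We need to compare the two maps. Let $\theta(s)=\ln[k_\sigma(x'+s)/k_\sigma(x')]$, and suppose that $|\theta|\le\delta$ for $|s|\le d$. We claim that
\begin{equation}
\|(J_\sigma-L_\sigma)f\|^2\le C\,(\delta+1/d)\qquad\text{if}\qquad |f|\le\frac1{|s|}\;,\quad|f'|\le\frac1{|s|}+\frac1{s^2}\;.
\label{JL}
\end{equation}
To prove it, put $\rho=\min(d,1/\delta)$ and $\vartheta(s)=\min(K|s|,\delta)$. For $|s|\le\rho$ we have $|\theta|\le\vartheta\le K$. The ray $x'+s$ lies at $t(s)=\int_0^s\ee^{-\theta}$, so $\ee^{-K}\le t/s\le\ee^K$ and $|t-s|\le C\vartheta|s|$. The rays with $|s|\le\rho$ therefore contribute
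\begin{equation}
\int_{-\rho}^{\rho}\dd s\,\big|f(s)-\ee^{-\theta/2}f(t(s))\big|^2\le C\int_{-\rho}^\rho\dd s\,\vartheta^2\left(1+\frac1{s^2}\right)\le C\,(\delta^2\rho+\delta)\le C\delta\;.
\end{equation}
On the rest of the $u$ axis, the squared norms of $J_\sigma f$ and $L_\sigma f$ are at most $2/\rho$ and $2\ee^K/\rho$. Since $1/\rho\le\delta+1/d$, the claim follows.

The functions $\hat F$ and $\nu\hat F$, cut off at $|\nu|=b$, have $L^1$ norms and total variations bounded uniformly in $b\in(0,\infty]$. Moreover $|\nu||\hat F|^2$ is bounded. Hence
\begin{equation}
|F^b(s)|+|\partial_sF^b(s)|\le\frac{C}{1+|s|}\;,\qquad\|F^b-F^{b'}\|^2\le C\,|\ln(b/b')|\;,
\label{Fb}
\end{equation}
and~\eqref{JL} applies to the entries of every $F^b$, as well as to $1/s$. With $d=1$ and $\delta=K$, equation~\eqref{column} shows that $\|\Delta_z\|\le C$ for all $z$. To use $d=\ell$, define
\begin{equation}
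\varepsilon(x')=\frac1\ell+\sum_\sigma\int_{x'-\ell}^{x'+\ell}\dd x\,|\partial_x\ln k_\sigma|\qquad\text{for}\quad\ell\le x'\le N-\ell\;,
\end{equation}
and $\varepsilon=1$ on the rest of $[0,N]$. By~\eqref{ell}, $\int_0^N\varepsilon\,\dd x'\le N/\ell+2\ell V+2\ell\le C\Gamma$.

Let $x'\in Z_j$, $b_\sigma=\Lambda/k_\sigma(x')$ and $b_{\sigma j}=\Lambda/k_\sigma(x_j)$. Equations~\eqref{QL}--\eqref{Fb} give
\begin{equation}
Q\Delta_z\simeq\sum_\sigma QJ_\sigma F_{\sigma\sigma'}\simeq\sum_\sigma QL_\sigma F_{\sigma\sigma'}=\sum_\sigma L_\sigma F^{b_\sigma}_{\sigma\sigma'}\simeq\sum_\sigma J_\sigma F^{b_\sigma}_{\sigma\sigma'}\simeq\sum_\sigma J_\sigma F^{b_{\sigma j}}_{\sigma\sigma'}\;,
\end{equation}
where each step has an error of squared norm at most $C\varepsilon(x')$. The last expression is the column of the operator which, in the $x$ representation, reads
\begin{equation}
A=\sum_jm_j(-\ii\partial_x)\,\mathbf 1_{Z_j}\;,\qquad m_j(\nu)=q_j(\nu)\,\hat F(\nu)\;,\qquad q_j(\nu)=\mathrm{diag}_\sigma\,\mathbf 1(|\nu|\le b_{\sigma j})\;.
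\end{equation}
Integrating over $x'$, we conclude that
\begin{equation}
\|Q\Delta\chi-A\|_2^2\le C\Gamma\;.
\label{step1}
\end{equation}

\subsection{Rays outside the window}

Let $\bar\chi=1-\chi$. Equations~\eqref{column},~\eqref{JL} and the decay of $F$ give $\|\bar\chi\Delta_z\|^2\le C\varepsilon(x')$. Hence $\|\chi\Delta\bar\chi\|_2^2=\|\bar\chi\Delta\chi\|_2^2\le C\Gamma$. It remains to integrate $|\Delta(u,u')|^2$ with both points outside $W$. There are four cases.

If both points lie in the same $O_\sigma$, the kernel vanishes.

If both lie in $I$, write $p(u)-p(u')=\dot p(u'')(u-u')$, with $u''$ between them. By~\eqref{hyp}, $\sqrt{\dot p(u)\dot p(u')}/\dot p(u'')$ differs from $1$ by at most $C|u-u'|/|I|$. Thus $|\Delta|\le C/|I|$, and the integral is at most $C$.

If one lies in $I$ and the other in $O_\sigma$, we bound the two terms of~\eqref{Delta} separately, the first in the variable $v$ and the second in $u$. Each gives at most the length of $I$ divided by its distance from $O_\sigma$. These ratios are $2/(\ee^N-1)$ and $|I|/\tau_\sigma$, both bounded by~\eqref{geom}.

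Finally, let $u\in O_+$ and $u'\in O_-$, and let $r$ be the sum of their distances from the ends of these half-lines. Then $p(u)-p(u')=r+2a$ and $u-u'=r+T$. By~\eqref{geom}, the integral is at most
\begin{equation}
\int_0^\infty r\,\dd r\left(\frac1{r+2a}-\frac1{r+T}\right)^2\le C\,\big(1+|\ln(T/a)|\big)\le C\,(V+\ln N)\;.
\end{equation}

Collecting these bounds, and recalling that $\|\Delta_z\|\le C$, we have
\begin{equation}
\|\Delta\bar\chi\|_2^2\le C\Gamma\;,\qquad\|\Delta\|_2^2\le CN\;.
\label{step2}
\end{equation}

\subsection{Wavepackets}

The functions $e_{jn}=\ell^{-1/2}\ee^{\ii\nu_nx}\,\mathbf 1_{Z_j}$, with $\nu_n=2\pi n/\ell$, form an orthonormal basis of $L^2([0,N])$. Let $B=\sum_{j,n}|e_{jn}\rangle\langle e_{jn}|\otimes m_j(\nu_n)$. By Plancherel's theorem,
\begin{equation}
\|A-B\|_2^2=\sum_j\int\dd\xi\;\frac{2\sin^2(\ell\xi/2)}{\pi\ell\,\xi^2}\,\sum_n\|m_j(\nu_n+\xi)-m_j(\nu_n)\|_2^2\;.
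\end{equation}
The sum over $n$ is at most $C\ell$, because $m_j$ decays exponentially. It is also at most $C(1+\ell|\xi|)$. Indeed, $m_j$ is bounded and of bounded variation, and no point lies in more than $1+\ell|\xi|/2\pi$ of the intervals between $\nu_n$ and $\nu_n+\xi$. Each block thus contributes at most $C\ln\ell$, and there are $N/\ell$ blocks. With~\eqref{step1} and~\eqref{step2} we get $\|Q\Delta-B\|_2^2\le C\Gamma\ln N$. Since $[Q,\Delta]=Q\Delta-(Q\Delta)^\dagger$,
\begin{equation}
\big\|\,[Q,\Delta]-(B-B^\dagger)\,\big\|_2^2\le C\,\Gamma\ln N\;.
\label{step3}
\end{equation}

Now $B-B^\dagger$ is the direct sum of the $2\times2$ matrices $[q_j(\nu_n),\hat F(\nu_n)]$. Such a matrix vanishes unless $|\nu_n|$ lies between $b_{-j}$ and $b_{+j}$. In that case, by~\eqref{Fhat}, both its singular values equal $1/(2\cosh\pi\nu_n)$. Call $\mu_i'$ the singular values of $B-B^\dagger$. Then $S'=\frac12\sum_ig(\mu'_i)$ is the sum of $\eta(\nu_n)$ over these pairs $(j,n)$.

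As $\eta$ has bounded variation, the sum over $n$ equals $\ell\,|\Phi(b_{-j})-\Phi(b_{+j})|$ up to a bounded error. As $y\Phi'(y)$ is bounded, replacing the sum over $j$ by an integral costs at most $C\ell V$. Therefore
\begin{equation}
\left|\,S'-\int_0^N\dd x\,\big|\Phi(\Lambda/k_-)-\Phi(\Lambda/k_+)\big|\,\right|\le C\,(N/\ell+\ell V)\le C\Gamma\;.
\label{model}
\end{equation}

\subsection{Stability of the entropy}

The bound~\eqref{step3} is not yet sufficient, because a great number of weakly entangled modes could carry a large entropy. To exclude this, let $w(u)=(1+|u|/T)^{1/3}$. Then
\begin{equation}
\|Qw^{-1}\|_4^4=\tr(Qw^{-2}Q)^2\le\tr Qw^{-4}Q=6\Lambda T/\pi\;.
\end{equation}
For $|u|\ge2T$ and $u'\in W\cup I$, both denominators in~\eqref{Delta} are at least $|u|/2$ in modulus. These $u'$ contribute at most $C(2a+T)/u^2$ to $\int\dd u'\,|\Delta(u,u')|^2$. On the opposite half-line $|\Delta|\le CT/r^2$, with $r\ge|u|/2$, which contributes at most $CT^2/|u|^3$. The total is at most $CT/u^2$, and $\int_{|u|\ge2T}\dd u\,w^2\,T/u^2\le C$. For $|u|\le2T$ the weight is bounded, so~\eqref{step2} gives $\|w\Delta\|_2^2\le CN$.

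H\"older's inequality $\|Q\Delta\|_{4/3}\le\|Qw^{-1}\|_4\|w\Delta\|_2$ now yields $\sum_i\mu_i^{4/3}\le C(\Lambda T)^{1/3}N^{2/3}$. Also $\sum_i\mu_i'^{\,4/3}\le CN$, from the explicit form of the $\mu'_i$. Arrange both sequences in decreasing order, and put $\bar\mu_i=\max(\mu_i,\mu_i')$ and $R=N+\Lambda T$. We have
\begin{equation}
\sum_i\bar\mu_i^{4/3}\le CR\;,\qquad\sum_i\bar\mu_i^2\le CN\;,\qquad\sum_i(\mu_i-\mu'_i)^2\le C\,\Gamma\ln N\;.
\end{equation}
The last bound follows from~\eqref{step3} and Mirsky's inequality: the $\ell^2$ distance between the ordered singular values of two compact operators does not exceed their distance in $\|\cdot\|_2$~\cite{Simon}.

We now use~\eqref{gprime}. If $\bar\mu_i\le R^{-2}$, then $|g(\mu_i)-g(\mu_i')|\le g(\bar\mu_i)\le C\bar\mu_i^{11/6}\le C\bar\mu_i^{4/3}/R$, and these terms add up to at most $C$. For the others, $|g(\mu_i)-g(\mu_i')|\le C\,\bar\mu_i\,|\mu_i-\mu_i'|\ln R$. The Cauchy--Schwarz inequality and~\eqref{Sg} give
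\begin{equation}
|S_\Lambda-S'|\le C+C\sqrt{N\Gamma\ln N}\,\ln R\le C\,N^{3/4}(1+V)^{1/4}\ln^{3/2}R\;.
\end{equation}
Together with~\eqref{model} and $\Gamma\le C\sqrt{N\Gamma}$, this proves~\eqref{main}.

The choice of the vacuum as initial state is not essential. Suppose that the state is prepared from it by a unitary, even in the fields, acting on $m$ modes $f_i$. On $\scri^+$ this unitary involves only the modes $QUf_i$ and $(1-Q)Uf_i$, so the state of the low energy modes orthogonal to the $QUf_i$ is unchanged. Adding $m$ fermionic modes to a system changes its entropy by at most $m\ln2$. Hence~\eqref{main} still holds, with $2m\ln2$ added to its right-hand side.

\section{When the problems are linked}
\label{sec:link}

Consider backgrounds with $N\to\infty$, $K$ fixed and $(1+V)\ln^6(N+\Lambda T)=o(N)$, so that the error in~\eqref{main} is $o(N)$. Suppose also that the emission is sub-Planckian: $k_-/\Lambda\to0$ for most $x$, meaning outside a set of measure $o(N)$.

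Evaporating black holes, with $\Lambda\sim1$, are of this type. The flux in our channel is $k_-^2/48\pi$, and $k_-=1/(4M)$, so the mass follows $M(x)^2=M_0^2-x/96\pi$. Let the emission stop at a mass $M_f$, with $1\le M_f\ll M_0$. Then $N\simeq96\pi M_0^2$, and the entropy of the Hawking radiation is $N/12\simeq8\pi M_0^2$. Let $k_+$ be a constant lying between two powers of $M_0$. We join these profiles to $k_\pm=\ee^x/a$ for $x\le0$, with $a=4M_0$, and to $k_-=k_+\propto\ee^x$ for $x\ge N$. This takes $O(\ln N)$ e-folds, with all derivatives of $\ln k_\sigma$ bounded and $\partial_x\ln k_\sigma\le1$. Then $u_\sigma(x)=\sigma\int_x^\infty\dd x'/k_\sigma$ defines a smooth $p$ that obeys~\eqref{hyp} and $\dot p\le1$, while $V$ and $\ln T$ are $O(\ln N)$. Whatever $k_+$ is, all but $O(\ln N)$ of the e-folds have a trans-Planckian origin.

\subsection{The criterion}

For the backgrounds just specified,~\eqref{main} becomes
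\begin{equation}
S_\Lambda=\int_0^N\dd x\left[\frac1{12}-\Phi\!\left(\frac\Lambda{k_+(x)}\right)\right]+o(N)\;.
\label{law}
\end{equation}
{\em The loss is a vanishing fraction of the Hawking entropy if and only if $k_+/\Lambda\to0$ for most $x$. It is asymptotically the whole Hawking entropy if and only if $k_+/\Lambda\to\infty$ for most $x$.} In the second case the cutoff destroys as much purity as an event horizon would, which confirms the expectation of~\cite{LSS}. Every intermediate fraction occurs for a suitable constant $k_+\sim\Lambda$. The frequencies on $\scri^-$ do not appear in the criterion.

Since $\Phi$ is concave, Jensen's inequality turns~\eqref{law} into a bound that involves only the duration of the return,
\begin{equation}
S_\Lambda\ge N\left[\frac1{12}-\Phi\!\left(\frac{\Lambda\tau_+}{N}\right)\right]-o(N)\;.
\label{time}
\end{equation}
The examples with constant $k_+$ attain it. The transition thus takes place at $\tau_+\sim N/\Lambda$, that is, at about $M_0^2$ Planck times. A much shorter return loses everything.

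There is a complementary bound in terms of the radiated energy $E=(48\pi)^{-1}\int\dd u\,(\ddot p/\dot p)^2$~\cite{FD}. By~\eqref{k},
\begin{equation}
48\pi E\ge\sum_\sigma\int_0^N\dd x\;k_\sigma\,(1-\partial_x\ln k_\sigma)^2\;.
\end{equation}
Let $\gamma=\max_{y>0}\,y\,[1/12-\Phi(y)]$, attained at $y_*$. The integrand in~\eqref{law} is bounded both by $1/12$ and by $\gamma k_+/\Lambda$. Moreover $|\partial_x\ln k_+|\le\sqrt{V/N}=o(1)$ outside a set of measure at most $\sqrt{NV}=o(N)$. It follows that
\begin{equation}
S_\Lambda\le48\pi\gamma\,\frac E\Lambda+o(N)\;.
\label{energy}
\end{equation}
The constant is optimal, since $k_+=\Lambda/y_*$ gives equality. If energy is conserved, $E\le M_0=O(\sqrt N)$, and so $S_\Lambda=o(N)$. The backgrounds of our class on which the cutoff causes a loss of order $N$ all radiate far more energy than the black hole possesses.

\subsection{Catalysis}

For a slow return one can replace $o(N)$ by a much stronger statement. Suppose that $\dot p\le1$ and $|\partial_u^j\ln\dot p|\le c_j\kappa^j$ for all $j\ge1$, for some frequency $\kappa$. Let $\mathcal C$ be the space of in-states with at most $n$ quanta, all of frequency at most $\kappa$. Let $\Pi$ project on the out-states with no quanta above $\Lambda$. {\em Then, for every odd $r\ge1$ and every unit vector $\Psi\in\mathcal C$,}
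\begin{equation}
\|(1-\Pi)\,\mathcal U\Psi\|^2\le\epsilon\equiv C_r\,(n+1)(n+\kappa T)\,(\kappa/\Lambda)^r\;,
\label{cat}
\end{equation}
{\em where $C_r$ depends only on $r$ and the $c_j$.} In particular, it does not depend on the size of the redshift.

To prove this, let $G_r$ be the sum of $\omega^r$ over the quanta on $\scri^+$, so that $1-\Pi\le G_r/\Lambda^r$. For odd $r$, $G_r$ is the normal-ordered second quantization of the differential operator $-D^r$. In an in-state with exactly $m\le n$ quanta the pair terms have zero expectation value. The one-body density on $\scri^+$ is then $P+U(\varrho_1-\varrho_2)U^\dagger$, where $\varrho_1,\varrho_2\ge0$ describe particles and antiparticles, are supported in $|D|\le\kappa$, and have total trace $m$. Point splitting gives
\begin{equation}
\langle G_r\rangle\le\left|\int\dd u\;\partial_u^r\Delta(u,u')\big|_{u'=u}\right|+m\,\sup_f\|D^rUf\|\;,
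\end{equation}
where $f$ runs over unit vectors with frequencies at most $\kappa$. Assign weight $j$ to $\partial_u^j\ln\dot p$. Expanding~\eqref{Delta} about $u'=u$ shows that the integrand is a polynomial of weight $r+1$ in these quantities. It vanishes outside an interval of length $T$, so the first term is at most $C_r\kappa^{r+1}T$. By the chain rule, $D^rUf$ is a sum of terms $\dot p^{\,j}\,UD^jf$, each multiplied by a polynomial of weight $r-j$. The second term is therefore at most $C_r\,m\,\kappa^r$. Superposing the $n+1$ values of $m$ costs a factor $n+1$, and~\eqref{cat} follows.

Let $Y$ be the restriction of $\Pi\,\mathcal U$ to $\mathcal C$, so that $1-\epsilon\le Y^\dagger Y\le1$. For $\epsilon<1$ the operator $\mathcal V=Y(Y^\dagger Y)^{-1/2}$ is an isometry from $\mathcal C$ into the low energy states on $\scri^+$, and
\begin{equation}
\|\mathcal U\Psi-\mathcal V\Psi\|\le\sqrt\epsilon+\epsilon\;.
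\end{equation}
The initial state is thus recovered from the low energy radiation by applying $\mathcal V^\dagger$.\footnote{$\mathcal V$ is not onto, but this is not needed for retrodiction. Isometric evolution in the presence of a redshift and a cutoff has been advocated, in cosmology, in~\cite{CS}.}

Now take the black hole described above, with $M_f=M_0^\alpha$ and $0<\alpha<1$. Tune $k_+\simeq48\pi M_f/N$ so that $E=M_0$. This is a slow return of the type considered in~\cite{CW,Bianchi}. The hypotheses hold with $\kappa=M_0^{-\alpha}$ and $T=O(M_0^{4-\alpha})$, and with $c_j$ independent of $M_0$. If $n$ grows at most like a power of $M_0$, then $\epsilon$ vanishes faster than any inverse power of $M_0$.

In this example the Hawking quanta have precursors with frequencies up to order $\ee^N/a$. Yet the high energy sector begins in its vacuum, and returns to it up to the error $\epsilon$, for every input in $\mathcal C$. This is the catalytic behaviour conjectured in~\cite{LSS}. It shows that a trans-Planckian problem alone does not imply information loss.

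\section{Final remarks}
\label{sec:final}

We have found how much entropy is produced by discarding the trans-Planckian modes in a horizonless model of evaporation. To leading order, a Hawking pair contributes only if the cutoff separates its two members on $\scri^+$. The link proposed in~\cite{LSS} therefore holds for a Planckian return and fails for a slow one. Equations~\eqref{time} and~\eqref{energy} give the optimal bounds in terms of time and energy.

These results have limits. The law~\eqref{main} is proved for a free fermion. We expect it for a scalar too, with the Bose entropy in place of $\eta$, but we have not proved this. Its error term is uninformative when $V$ is of order $N$, as for the abrupt return of~\cite{HSU,Wald19}. Our catalytic example respects the energy balance at infinity, but is not derived from field equations in the bulk.

We have also left out the trans-Planckian gravitational scatterings examined in~\cite{LSS} (see~\cite{Jacobson} for a recent discussion). We make no claim that they can be computed within the effective theory, or that they are negligible. Nor does our analysis cover Planckian degrees of freedom that carry no energy, such as those proposed in~\cite{Perez}. Equation~\eqref{energy} suggests that this last property is the decisive one: if the Planck scale is to hide an entropy of order $M_0^2$, it can hardly do so in ordinary quanta of high frequency.

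\end{document}
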